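\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}

\title{Reinhardt's problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reinhardt polygons solve three extremal problems at once: for a given number of vertices, they maximize mean width relative to diameter, width relative to diameter, and width relative to mean width.
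We study these problems for polytopes in $\R^d$ with $n$ vertices.
We find the optimal values asymptotically as $n\to\infty$, in every dimension for the first two problems and in $\R^3$ for the third.
In each case the answer is governed by the least surface area of a body of constant width.
We prove that the extremal polytopes approach the bodies that attain this least area, and that their vertices become uniformly distributed on them.
In $\R^3$, the limiting shapes are thus solutions of the Blaschke--Lebesgue problem.
We also show that if $d\geq3$ and $n$ is large, then no polytope is optimal in all three problems.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntroduction}

For a compact convex set $K$ in $\R^d$, let $h_K(u)=\max_{x\in K}\ip{x}{u}$ be its support function, and for a unit vector $u$ let $w_K(u)=h_K(u)+h_K(-u)$.
The largest value of $w_K$ is the \textit{diameter} $D(K)$, its smallest value is the \textit{width} $W(K)$, and its average over the unit sphere is the \textit{mean width} $M(K)$.
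In the plane, $\pi M(K)$ is the perimeter of $K$.
The three quantities agree exactly when $K$ has constant width.
Asking how close a polytope with $n$ vertices can come to this leads to three problems.
\begin{enumerate}[\quad1.]
\item\label{probA} Maximize the mean width, for a fixed diameter.
\item\label{probB} Maximize the width, for a fixed diameter.
\item\label{probC} Maximize the width, for a fixed mean width.
\end{enumerate}

In the plane, these problems were treated respectively by Reinhardt \cite{Reinhardt} in 1922, by Bezdek and Fodor \cite{BF} in 2000, and by Audet, Hansen, and Messine \cite{AHM} in 2009.
They showed that a convex $n$-gon satisfies
\begin{equation}\label{eqnPlanar}
\frac{M}{D}\leq\frac{2n}{\pi}\sin\frac{\pi}{2n},\qquad
\frac{W}{D}\leq\cos\frac{\pi}{2n},\qquad
\frac{W}{M}\leq\frac{\pi}{2n}\cot\frac{\pi}{2n}.
\end{equation}
In all three inequalities, equality holds precisely for the \textit{Reinhardt polygons}.
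These are the equilateral polygons inscribed in a Reuleaux polygon whose corners are among their vertices, and they exist whenever $n$ is not a power of $2$.
Their structure and number were investigated by Mossinghoff \cite{Mossinghoff} and by Hare and Mossinghoff \cite{HM13,HM19}, who found that for most $n$ they are very numerous.
For powers of $2$, see Bingane \cite{Bingane} and Guo and Luo \cite{GL}.

Much less is known in higher dimensions.
Kind and Kleinschmidt \cite{KK} and Klein and Wessler \cite{KW} studied the largest volume of a polytope of unit diameter with $d+2$ or $d+3$ vertices, and Bezdek, Blekherman, Connelly, and Csik\'os \cite{BBCC} studied the largest separation of the vertices of such a polytope.
Gritzmann and Lassak \cite{GrL} and Lassak \cite{Lassak} estimated the width of polytopes inscribed in a given body.
The closest results come from the theory of best approximation.
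Schneider \cite{Schneider81}, Gruber \cite{Gruber}, and Glasauer and Gruber \cite{GG} determined asymptotically how well a \textit{fixed, smooth} body is approximated by inscribed polytopes, in the Hausdorff metric and in mean width.
In Problems~\ref{probA}--\ref{probC}, however, no body is given in advance, and a body of constant width that surrounds an optimal polytope may vary with $n$ on the scale of the facets.
Reinhardt polygons do exactly this.
We know of no earlier sharp asymptotic result for any of the three problems when $d\geq3$.

To state our results, fix $d\geq2$, put $m=d-1$ and $\gamma=2/m$, and let $\omega$ be the area of the unit sphere $\Sph$ in $\R^d$.
Let $\cP_n$ be the set of convex polytopes in $\R^d$ with at least two and at most $n$ vertices.
We define the \textit{deficits} of a polytope $P$ by
\[
\delta_1(P)=1-\frac{M(P)}{D(P)},\qquad
\delta_2(P)=1-\frac{W(P)}{D(P)},\qquad
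\delta_3(P)=1-\frac{W(P)}{M(P)},
\]
and we let $\Delta_i(n)$ be the minimum of $\delta_i$ on $\cP_n$, which exists by compactness.

Two classical constants enter the answer.
There are positive numbers $q$ and $c$, depending only on $m$, such that if $C\subset\R^m$ is a compact set of volume $|C|>0$ whose boundary has measure zero, then as $N\to\infty$,
\begin{align}
\inf_{\#Y\leq N}\int_C\dist(z,Y)^2\,dz&\sim q\,|C|^{1+\gamma}N^{-\gamma},\label{eqnQuant}\\
\inf_{\#Y\leq N}\max_{z\in C}\dist(z,Y)^2&\sim c\,|C|^{\gamma}N^{-\gamma}.\label{eqnCover}
\end{align}
Here $Y$ ranges over subsets of $\R^m$; see \cite[Thms.~6.2 and~10.7]{GrafL}.
For $m=1$ we have $q=1/12$ and $c=1/4$.
For $m=2$, theorems of Fejes T\'oth \cite{FT} and Kershner \cite{Kershner} give $q=5/(18\sqrt3)$ and $c=2/(3\sqrt3)$.
For $s>0$, set
\[
\Lambda_1(s)=\frac{q}{\omega}s^{1+\gamma},\qquad
\Lambda_2(s)=\frac{c}{2}s^{\gamma},\qquad
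\Lambda_3(s)=\frac{c-q}{\omega}s^{1+\gamma}.
\]
Finally, let $\cW$ be the set of convex bodies of constant width $1$ in $\R^d$, write $S$ for surface area, and let
\[
\beta_d=\min\{S(K):K\in\cW\}.
\]
Our first result solves Problems~\ref{probA} and~\ref{probB} asymptotically in every dimension.

\begin{thm}\label{thmMain}
For every $d\geq2$, as $n\to\infty$ we have
\[
\Delta_1(n)\sim\Lambda_1(\beta_d)\,n^{-2/(d-1)}
\quad\textrm{and}\quad
\Delta_2(n)\sim\Lambda_2(\beta_d)\,n^{-2/(d-1)}.
\]
In particular, in $\R^3$,
\[
\Delta_1(n)\sim\frac{5\beta_3^2}{72\sqrt3\,\pi n}
\quad\textrm{and}\quad
\Delta_2(n)\sim\frac{\beta_3}{3\sqrt3\,n}.
\]
\end{thm}

Section~\ref{secMain} contains the proof.
The lower bounds come from a contraction of the sphere onto the boundary of a body of constant width.
The matching constructions apply the methods of best approximation to bodies with extreme curvature, whose existence was proved by B\'ar\'any and Schneider \cite{BS}.

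Problem~\ref{probC} needs a different argument, which we give in Section~\ref{secThird}.

\begin{thm}\label{thmThird}
In $\R^3$ we have
\[
\Delta_3(n)\sim\frac{\Lambda_3(\beta_3)}{n}=\frac{7\beta_3^2}{72\sqrt3\,\pi n}.
\]
For every $d\geq2$, the quantity $n^{2/(d-1)}\Delta_3(n)$ has a positive lower limit, and its upper limit is at most $\Lambda_3(\beta_d)$.
\end{thm}

For $d\geq4$ we therefore obtain the order of $\Delta_3(n)$, but not the constant.

Every plane body of constant width $1$ has perimeter $\pi$, so $\beta_2=\pi$.
The values $\Lambda_i(\pi)$ are then $\pi^2/24$, $\pi^2/8$, and $\pi^2/12$, in agreement with \eqref{eqnPlanar}.
For $d\geq3$ the surface area is no longer constant on $\cW$, and the ball has the \textit{largest} area.
In $\R^3$, Blaschke's identity states that each $K\in\cW$ has volume $S(K)/2-\pi/3$ (see \cite{MMO}).
Minimizing the area is thus the \textit{Blaschke--Lebesgue problem} of finding the bodies of constant width and least volume, for which Bonnesen and Fenchel \cite{BoF} conjectured in 1934 that the Meissner bodies are the solutions.
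Our next theorem shows that the optimal polytopes converge to solutions of this problem.
It also provides a counterpart of the fact that Reinhardt polygons are equilateral.

\begin{thm}\label{thmShape}
Suppose that $i\in\{1,2\}$ and $d\geq2$, or that $i=3$ and $d=3$.
Let $P_n\in\cP_n$ have diameter $1$ and satisfy $\delta_i(P_n)\sim\Delta_i(n)$.
If a subsequence of $(P_n)$ converges to $K$ in the Hausdorff metric, then $K\in\cW$ and $S(K)=\beta_d$, and along this subsequence the vertices of $P_n$ become uniformly distributed on $\partial K$ with respect to surface area.
Conversely, every $K\in\cW$ with $S(K)=\beta_d$ is the limit of such a sequence $(P_n)$.
\end{thm}

Convergent subsequences always exist after translation, by Blaschke's selection theorem.
Last, we show that the coincidence of the three problems does not persist beyond the plane.

\begin{thm}\label{thmNoCommon}
If $d\geq3$ and $n$ is sufficiently large, then no polytope in $\cP_n$ is optimal in both Problem~\ref{probA} and Problem~\ref{probC}.
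\end{thm}

Theorems~\ref{thmShape} and~\ref{thmNoCommon} are proved in Section~\ref{secShape}.
Section~\ref{secConstants} evaluates the three constants in $\R^3$ to within about one percent, and restates the conjecture of Bonnesen and Fenchel as a statement about finite sets of points.

\section{Proof of Theorem~\ref{thmMain}}\label{secMain}

We use standard facts about convex bodies from \cite{SchneiderBook}, and the classical theorem that every set of diameter at most $1$ lies in a member of $\cW$ (see \cite{MMO}).
We write $du$ for the area element of $\Sph$, and $dS$ for that of any other convex surface.
We also use H\"older's inequality in the form
\begin{equation}\label{eqnHolder}
\sum_j a_j^{1+\gamma}b_j^{-\gamma}\geq\Bigl(\sum_j a_j\Bigr)^{1+\gamma}\Bigl(\sum_j b_j\Bigr)^{-\gamma}
\end{equation}
for positive $a_j$ and $b_j$, where equality requires the two sequences to be proportional.

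Suppose that $P_n\in\cP_n$ for each $n$ in an infinite set of integers.
Let $V_n$ be the vertex set of $P_n$, and let $\mu_n$ be the measure with mass $1/n$ at each point of $V_n$.
We say that $P_n$ \textit{converges to $(K,\mu)$} if $P_n\to K$ in the Hausdorff metric and $\mu_n\to\mu$ weakly.
Then $\mu$ has total mass at most $1$, and every bounded sequence has a subsequence that converges in this sense.
Rescaling $P_n$ by factors that tend to $1$ changes neither the limit nor the deficits.
For $K\in\cW$, let $\sigma_K$ be the probability measure given by $\sigma_K(U)=S(U\cap\partial K)/S(K)$.
We call disjoint open sets $U_1,\ldots,U_k$ in $\R^d$ \textit{admissible} if $\sigma_K(U_j)>0$ and $\mu(\partial U_j)=0$ for each $j$.

The theorem follows from two propositions, which together find the least deficit of polytopes that approach a prescribed body.

\begin{prop}\label{propLower}
Suppose that $P_n$ converges to $(K,\mu)$ with $K\in\cW$, and that $U_1,\ldots,U_k$ are admissible.
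Then
\begin{align}
\liminf n^\gamma\delta_1(P_n)&\geq\Lambda_1(S(K))\sum_j\sigma_K(U_j)^{1+\gamma}\mu(U_j)^{-\gamma},\label{eqnLowerA}\\
\liminf n^\gamma\delta_2(P_n)&\geq\Lambda_2(S(K))\max_j\sigma_K(U_j)^{\gamma}\mu(U_j)^{-\gamma},\label{eqnLowerB}
\end{align}
where $0^{-\gamma}=\infty$.
\end{prop}

Taking the single set $U_1=\R^d$ and passing to subsequences, we see in particular that
\begin{equation}\label{eqnLowerSimple}
\liminf n^\gamma\delta_i(P_n)\geq\Lambda_i(S(K))
\quad\textrm{whenever }P_n\to K\in\cW,
\end{equation}
for $i=1$ and $i=2$.

\begin{prop}\label{propUpper}
For each $K\in\cW$ and each $i\in\{1,2,3\}$, there are polytopes $P_n\in\cP_n$ with $P_n\to K$ and $\limsup n^\gamma\delta_i(P_n)\leq\Lambda_i(S(K))$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Applying Proposition~\ref{propUpper} to a body of least area gives $\limsup n^\gamma\Delta_i(n)\leq\Lambda_i(\beta_d)$.
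For the reverse inequality, take optimal polytopes $P_n$ of diameter $1$ that contain the origin.
Pass to a subsequence that realizes the lower limit of $n^\gamma\Delta_i(n)$ and converges to a set $K$.
Then $D(K)=1$, and since $\delta_i(P_n)\to0$, two of the numbers $W(K)$, $M(K)$, $D(K)$ are equal.
The continuous function $w_K$ is therefore constant, so $K\in\cW$.
By \eqref{eqnLowerSimple}, the lower limit is at least $\Lambda_i(S(K))\geq\Lambda_i(\beta_d)$.
\end{proof}

\subsection{Proof of Proposition~\ref{propLower}}\label{subsecLower}

We begin with some well-known properties of a body $L\in\cW$.
If $x$ and $x'$ are points of $L$ with outer normals $u$ and $-u$ in $\Sph$, then $\ip{x-x'}{u}=1$ and $|x-x'|\leq1$, so $x-x'=u$.
Thus $L$ has a unique point $x_L(u)$ with outer normal $u$, and $L$ is strictly convex.
Every $p\in L$ lies within distance $1$ of $x_L(-u)=x_L(u)-u$, and squaring this inequality gives
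\begin{equation}\label{eqnKey}
h_L(u)-\ip{p}{u}\geq\tfrac12|p-x_L(u)|^2.
\end{equation}
Apply this with $p=x_L(v)$, exchange $u$ and $v$, and add.
We obtain $|x_L(u)-x_L(v)|^2\leq\ip{x_L(u)-x_L(v)}{u-v}$, so $x_L$ is a $1$-Lipschitz map of $\Sph$ onto $\partial L$.

The proof rests on two lemmas.
The first needs no smoothness, so it applies to bodies that vary with $n$.

\begin{lem}\label{lemContract}
If $L\in\cW$ and $P\subset L$ is a polytope with vertex set $V$, then
\[
1-M(P)\geq\frac1\omega\int_{\partial L}\dist(x,V)^2\,dS
\quad\textrm{and}\quad
1-W(P)\geq\frac12\max_{x\in\partial L}\dist(x,V)^2.
\]
\end{lem}

\begin{proof}
Let $e=h_L-h_P$, so that $1-w_P(u)=e(u)+e(-u)$.
By \eqref{eqnKey}, we have $e(u)\geq\frac12\dist(x_L(u),V)^2$.
The second inequality follows because $x_L$ is surjective.
Next, a $1$-Lipschitz map does not increase Hausdorff measure, so every Borel set $A\subset\partial L$ has area at most that of $x_L^{-1}(A)$.
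Hence
\[
\omega(1-M(P))=2\int_\Sph e\,du\geq\int_\Sph\dist(x_L(u),V)^2\,du\geq\int_{\partial L}\dist(x,V)^2\,dS.\qedhere
\]
\end{proof}

The second lemma transfers \eqref{eqnQuant} and \eqref{eqnCover} to a convergent sequence of convex surfaces.

\begin{lem}\label{lemFlatten}
Let $K_n\to K$ be convex bodies with interior points, and let $V_n$ be finite sets for which $\rho_n=\max_{x\in\partial K_n}\dist(x,V_n)$ tends to $0$.
Let $U$ be an open set with $s=S(U\cap\partial K)>0$, and put $N_n=\#(V_n\cap U)$.
Then
\[
\liminf N_n^\gamma\int_{U\cap\partial K_n}\dist(x,V_n)^2\,dS\geq qs^{1+\gamma}
\quad\textrm{and}\quad
\liminf N_n^\gamma\rho_n^2\geq cs^\gamma.
\]
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$.
For $\nu\in\Sph$, let $\pr_\nu$ be the orthogonal projection onto $\nu^\perp$, and let $O_\nu$ be the set of points of $\partial K$ at which every outer unit normal $u$ satisfies $\ip{u}{\nu}>1-\eta$.
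This set is relatively open in $\partial K$.
It is part of the graph of the concave function that describes the upper boundary of $K$, in the direction $\nu$, over the interior of $\pr_\nu K$.
The projection shrinks area on $O_\nu$ by a factor between $1-\eta$ and $1$.
Call a subset of $O_\nu$ a \textit{patch} if it projects onto a closed cube.

Almost every point of $\partial K$ has a unique normal, so finitely many sets $O_\nu$ cover $\partial K$ up to a null set.
We treat these sets in turn.
From $U\cap O_\nu$ we remove the patches already chosen, and we fill the remaining relatively open set with finitely many disjoint patches, up to an arbitrarily small area.
This produces disjoint patches $A_1,\ldots,A_r$ in $U$, with directions $\nu_j$ and cubes $C_j$, such that
\[
\sum_j|C_j|\geq(1-\eta)^2s.
\]
Choose disjoint open sets $U^{(j)}$ with $A_j\subset U^{(j)}\subset U$.
Let $N_{n,j}=\#(V_n\cap U^{(j)})$, and let $Y_{n,j}=\pr_{\nu_j}(V_n\cap U^{(j)})$.

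For large $n$ and $z\in C_j$, let $x_n(z)$ be the highest point of $K_n$ over $z$.
As $C_j$ lies in the interior of $\pr_{\nu_j}K$, this point exists and converges to the point of $A_j$ over $z$, uniformly in $z$.
Since $\rho_n\to0$, both $x_n(z)$ and its nearest points in $V_n$ lie in $U^{(j)}$ for large $n$.
Therefore $\dist(z,Y_{n,j})\leq\dist(x_n(z),V_n)\leq\rho_n$ on $C_j$.
In particular $N_{n,j}\to\infty$, and \eqref{eqnQuant} and \eqref{eqnCover} give
\begin{align*}
\int_{U^{(j)}\cap\partial K_n}\dist(x,V_n)^2\,dS&\geq(q-o(1))\,|C_j|^{1+\gamma}N_{n,j}^{-\gamma},\\
\rho_n^2&\geq(c-o(1))\,|C_j|^{\gamma}N_{n,j}^{-\gamma}.
\end{align*}
Now $\sum_jN_{n,j}\leq N_n$.
We sum the first estimate using \eqref{eqnHolder}, and in the second we select $j$ with $|C_j|/N_{n,j}\geq N_n^{-1}\sum_l|C_l|$.
Letting $\eta\to0$ finishes the proof.
\end{proof}

To prove the proposition, rescale so that $D(P_n)=1$, and choose $K_n\in\cW$ containing $P_n$.
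Any limit $K'$ of a subsequence of $(K_n)$ lies in $\cW$ and contains $K$.
Since $h_{K'}\geq h_K$ and $w_{K'}=w_K$, we have $K'=K$, and so $K_n\to K$.
By Lemma~\ref{lemContract},
\[
\delta_1(P_n)\geq\frac1\omega\sum_j\int_{U_j\cap\partial K_n}\dist(x,V_n)^2\,dS
\quad\textrm{and}\quad
\delta_2(P_n)\geq\frac{\rho_n^2}{2},
\]
with $\rho_n$ as in Lemma~\ref{lemFlatten}.
As $\delta_2(P_n)\to0$, we have $\rho_n\to0$.
Also, $\#(V_n\cap U_j)/n\to\mu(U_j)$, because $\mu(\partial U_j)=0$.
Applying Lemma~\ref{lemFlatten} to each $U_j$, with $s=S(K)\sigma_K(U_j)$, now yields \eqref{eqnLowerA} and \eqref{eqnLowerB}.
\qed

\subsection{Proof of Proposition~\ref{propUpper}}\label{subsecUpper}

Let $L\in\cW$.
The gradient of $h_L$ at $z\neq0$ is $x_L(z/|z|)$, which is locally Lipschitz.
Thus the Hessian of $h_L$ exists at almost every $u\in\Sph$, and it agrees with the Hessian in the sense of distributions.
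It annihilates $u$, and we denote its restriction to $u^\perp$ by $R_L(u)$.
The eigenvalues of $R_L(u)$ are the principal radii of curvature of $L$ at $u$, and we set $J_L(u)=\det R_L(u)$.
Differentiating $h_L(z)+h_L(-z)=|z|$ twice gives $R_L(u)+R_L(-u)=I$.
The eigenvalues therefore lie in $[0,1]$, and
\begin{equation}\label{eqnJ}
J_L(u)+J_L(-u)\leq1.
\end{equation}
Let $\cS$ be the set of $L\in\cW$ for which $h_L$ is infinitely differentiable away from the origin and $R_L$ is everywhere positive definite.
For $L\in\cS$, the map $x_L$ is a diffeomorphism of $\Sph$ onto $\partial L$, and $S(L)=\int_\Sph J_L\,du$.

The cost of approximating $L$ involves fractional powers of $J_L$, and these exceed $J_L$ unless it equals $0$ or $1$.
Our first lemma removes this loss.

\begin{lem}\label{lemExtreme}
For each $K\in\cW$ there are bodies $L_k\in\cS$ with $L_k\to K$ such that
\[
\int_\Sph\psi(J_{L_k})\,du\to\psi(1)S(K)
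\]
for every continuous function $\psi$ on $[0,1]$ with $\psi(0)=0$.
\end{lem}

\begin{proof}
B\'ar\'any and Schneider \cite{BS} proved that a typical $K'\in\cW$, in the sense of Baire category, has the following property: for almost every $u\in\Sph$, either all radii of curvature of $K'$ at $u$ equal $1$, or at least one of them is $0$.
The bodies $K'$ with $J_{K'}\in\{0,1\}$ almost everywhere are therefore dense in $\cW$.
Fix one of them.
Let $(\varphi_t)$ be a smooth nonnegative approximate identity on the rotation group, and for $0<t<1$ put
\[
h_t(z)=(1-t)\int_{SO(d)}h_{K'}(Oz)\varphi_t(O)\,dO+\frac t2|z|.
\]
This function is convex, positively homogeneous, and smooth away from the origin.
It satisfies $h_t(z)+h_t(-z)=|z|$, and its Hessian at $u\in\Sph$ is at least $\frac t2I$ on $u^\perp$.
It is thus the support function of a body in $\cS$.
As $t\to0$, these bodies converge to $K'$.
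Their Hessians are uniformly bounded on $\Sph$, and converge to that of $h_{K'}$ in $L^1(\Sph)$, because rotations act continuously on this space.

It follows that we may choose $L_k\in\cS$ with $L_k\to K$ and $\int J_{L_k}(1-J_{L_k})\,du\to0$.
For each $\epsilon>0$ there is a constant $C_\epsilon$ with $|\psi(x)-\psi(1)x|\leq\epsilon+C_\epsilon x(1-x)$ on $[0,1]$.
Since $\int J_{L_k}\,du=S(L_k)\to S(K)$, the lemma follows.
\end{proof}

Part (i) of the next lemma is the upper estimate of Glasauer and Gruber \cite{GG}, and part (ii) is a weighted form of the one in \cite{Gruber,Schneider81}.
We include a proof of both, following the usual method.

\begin{lem}\label{lemSmooth}
Let $L\in\cS$, and write $E(u,v)=h_L(u)-\ip{x_L(v)}{u}$.
\begin{enumerate}[(i)]
\item If $\lambda>\frac q2\bigl(\int J_L^{1/(m+2)}\,du\bigr)^{1+\gamma}$, then for all large $n$ there is a set $Y_n\subset\Sph$ of at most $n$ points with
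\[
\int_\Sph\min_{v\in Y_n}E(u,v)\,du\leq\lambda n^{-\gamma}.
\]
\item If $g$ is positive and continuous on $\Sph$, and $\lambda>\frac c2\bigl(\int J_L^{1/2}g^{-m/2}\,du\bigr)^{\gamma}$, then for all large $n$ there is a set $Y_n\subset\Sph$ of at most $n$ points with
\[
\min_{v\in Y_n}E(u,v)\leq\lambda n^{-\gamma}g(u)\quad\textrm{for all }u\in\Sph.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\eta>0$, and divide $\Sph$ into finitely many small spherical simplices $X_j$.
Select $v_j\in X_j$, let $\Omega_j$ be the smallest closed cap with center $v_j$ that contains $X_j$, and put $J_j=J_L(v_j)$.
Define the linear map $\ell_j=R_L(v_j)^{1/2}\pr_{v_j}$, and let $C_j=\ell_j(X_j)$.
Then $|C_j|\leq J_j^{1/2}|X_j|$, where $|X_j|$ is the area of $X_j$.

The quantity $E(u,v)$ is the remainder in the first-order Taylor expansion of $h_L$ at $v$, and the Hessian of $h_L$ at $v_j$ is the quadratic form $|\ell_j(\cdot)|^2$.
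If the simplices are small enough, we therefore have
\[
E(u,v)\leq\tfrac12(1+\eta)|\ell_j(u)-\ell_j(v)|^2\quad\textrm{for }u,v\in\Omega_j,
\]
and the Jacobian of $\ell_j$ on $\Omega_j$ is at least $J_j^{1/2}/(1+\eta)$.
The set $\ell_j(\Omega_j)$ is a solid ellipsoid containing $C_j$.
Replacing a point by its nearest point in this ellipsoid does not increase its distance to any point of $C_j$.
We may thus take the sets $Y$ in \eqref{eqnQuant} and \eqref{eqnCover} for $C_j$ inside the ellipsoid, and pull them back to $\Omega_j$.

For (i), let $a_j=J_j^{1/(m+2)}|X_j|$, and use $N_j=\lfloor na_j/\sum_l a_l\rfloor$ points in $\Omega_j$.
By \eqref{eqnQuant}, the integral over $X_j$ is at most
\[
(1+\eta)^2\Bigl(\frac q2+o(1)\Bigr)J_j^{-1/2}|C_j|^{1+\gamma}N_j^{-\gamma}
\leq(1+\eta)^2\Bigl(\frac q2+o(1)\Bigr)a_j^{1+\gamma}N_j^{-\gamma}.
\]
The sum over $j$ is at most $(1+\eta)^2(q/2+o(1))(\sum_ja_j)^{1+\gamma}n^{-\gamma}$.

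For (ii), let $b_j=J_j^{1/2}g(v_j)^{-m/2}|X_j|$, and use $N_j=\lfloor nb_j/\sum_l b_l\rfloor$ points in $\Omega_j$.
By \eqref{eqnCover}, for $u\in X_j$ the minimum is at most
\[
(1+\eta)\Bigl(\frac c2+o(1)\Bigr)|C_j|^\gamma N_j^{-\gamma}
\leq(1+\eta)\Bigl(\frac c2+o(1)\Bigr)g(v_j)\Bigl(\sum_lb_l\Bigr)^\gamma n^{-\gamma}.
\]
Since $\sum_j a_j$ and $\sum_j b_j$ are Riemann sums for the two integrals, and $g$ is uniformly continuous, both claims follow on taking $\eta$ small and the subdivision fine.
\end{proof}

We now prove the proposition.
Write $s=S(K)$, and let $L_k$ be as in Lemma~\ref{lemExtreme}.
By a diagonal argument, it is enough to find bodies $L$ arbitrarily close to $K$, and polytopes in $\cP_n$ converging to $L$, for which the upper limit of $n^\gamma\delta_i$ exceeds $\Lambda_i(s)$ by an arbitrarily small amount.
Given a set $Y_n\subset\Sph$, we let $P_n=\conv x_L(Y_n)$.
Then $P_n\subset L$, so $D(P_n)\leq1$, and
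\[
h_L(u)-h_{P_n}(u)=\min_{v\in Y_n}E(u,v).
\]
In both parts of Lemma~\ref{lemSmooth} we have $M(P_n)\to1$, and hence $P_n\to L$.
We consider the three values of $i$ in turn.

First, let $i=1$.
Take $L=L_k$ with $k$ large, and use Lemma~\ref{lemSmooth}(i).
Then $\delta_1(P_n)\leq1-M(P_n)\leq2\lambda n^{-\gamma}/\omega$.
By Lemma~\ref{lemExtreme}, we may take $\lambda$ as close as we like to $qs^{1+\gamma}/2$, as required.

Second, let $i=2$.
For $\tau>0$ and $L=L_k$, put
\[
g=\frac{J_L+\tau}{1+2\tau},
\]
so that $g(u)+g(-u)\leq1$ by \eqref{eqnJ}.
By Lemma~\ref{lemExtreme}, as $k\to\infty$ with $\tau$ fixed,
\[
\int_\Sph J_L^{1/2}g^{-m/2}\,du\to\Bigl(\frac{1+2\tau}{1+\tau}\Bigr)^{m/2}s
\quad\textrm{and}\quad
\int_\Sph g\,du\to\frac{s+\tau\omega}{1+2\tau}.
\]
Given $\epsilon>0$, we choose $\tau$ small and then $k$ large, so that $L$ is within $\epsilon$ of $K$, the value $\lambda=\Lambda_2(s)+\epsilon$ is allowed in Lemma~\ref{lemSmooth}(ii), and $\int g\,du\leq s+\epsilon$.
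With $t_n=\lambda n^{-\gamma}$, we obtain
\[
w_{P_n}(u)\geq1-t_n\bigl(g(u)+g(-u)\bigr)\geq1-t_n.
\]
Thus $\delta_2(P_n)\leq t_n$, as required.

Last, let $i=3$.
We keep the choices of the second case and push the vertices outward, setting
\[
P_n'=\conv\{x_L(v)+(1+\epsilon)t_ng(v)v:v\in Y_n\}.
\]
Clearly $P_n'\to L$.
By \eqref{eqnKey} and the uniform continuity of $x_L^{-1}$, the relation $E(u,v)=O(t_n)$ implies that $|u-v|=o(1)$ uniformly.
Given $u$, choose $v\in Y_n$ with $E(u,v)\leq t_ng(u)$.
For large $n$ we have $(1+\epsilon)g(v)\ip{v}{u}\geq g(u)$, and so $h_{P_n'}(u)\geq h_L(u)$.
Hence $W(P_n')\geq1$.
Next, suppose that the point of $P_n'$ indexed by $v$ maximizes $\ip{\cdot}{u}$.
Since $h_{P_n'}(u)\geq h_L(u)$, we have $E(u,v)=O(t_n)$, so that $g(v)=g(u)+o(1)$ and
\[
h_{P_n'}(u)\leq h_{P_n}(u)+(1+\epsilon)t_n\bigl(g(u)+o(1)\bigr).
\]
Integrating, we find
\[
\delta_3(P_n')\leq M(P_n')-1\leq\frac2\omega(1+\epsilon)t_n\bigl(s+\epsilon+o(1)\bigr)-\bigl(1-M(P_n)\bigr).
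\]
Now $1-M(P_n)\geq\delta_1(P_n)$, so \eqref{eqnLowerSimple} gives
\[
\limsup n^\gamma\delta_3(P_n')\leq\frac2\omega(1+\epsilon)(\Lambda_2(s)+\epsilon)(s+\epsilon)-\Lambda_1(S(L)).
\]
As $\epsilon\to0$, the right side tends to $2s\Lambda_2(s)/\omega-\Lambda_1(s)=\Lambda_3(s)$.
\qed

\section{Proof of Theorem~\ref{thmThird}}\label{secThird}

The bound $\limsup n^\gamma\Delta_3(n)\leq\Lambda_3(\beta_d)$ is contained in Proposition~\ref{propUpper}, so only lower bounds remain.
Lemma~\ref{lemContract} does not supply them, since a polytope of width $1$ need not contain a member of $\cW$.
We work instead with the difference body $P-P$, as is common in the planar problem (see for instance \cite{GL}).

\subsection{Three dimensions}\label{subsecThree}

Here $\gamma=1$ and $\omega=4\pi$, and the following analogue of \eqref{eqnLowerA} holds.

\begin{prop}\label{propThird}
Let $d=3$.
Suppose that $P_n$ converges to $(K,\mu)$ with $K\in\cW$, and that $U_1,\ldots,U_k$ are admissible.
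Then
\begin{equation}\label{eqnLowerC}
\liminf n\,\delta_3(P_n)\geq\Lambda_3(S(K))\sum_j\sigma_K(U_j)^{2}\mu(U_j)^{-1}.
\end{equation}
\end{prop}

This gives \eqref{eqnLowerSimple} for $i=3$ and $d=3$, and the first statement of Theorem~\ref{thmThird} then follows exactly as Theorem~\ref{thmMain} did.
In the spirit of Fejes T\'oth \cite{FT}, we reduce the proposition to an inequality for a single triangle.

\begin{lem}\label{lemTriangle}
Every triangle $T$ in $\R^2$, in any position relative to the origin, satisfies
\[
\int_T\Bigl(h_T(z)-\frac12|z|^2\Bigr)dz\geq\frac{7}{18\sqrt3}|T|^2.
\]
\end{lem}

\begin{proof}
Let $T_0$ be an equilateral triangle of area $1$ centered at the origin, and write $T=AT_0+b$.
Put $G=A^{\mathsf T}A$ and $y=A^{\mathsf T}b$, so that $\det G=|T|^2$ and $|b|^2=\ip{G^{-1}y}{y}$.
After a change of variables, the integral equals $|T|\Psi(G,y)$, where
\[
\Psi(G,y)=\int_{T_0}\Bigl(h_{T_0}(Gz+y)-\frac12\ip{Gz}{z}\Bigr)dz+\frac12\ip{G^{-1}y}{y}.
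\]
For positive definite $G$, the function $\Psi$ is jointly convex in $(G,y)$, since $h_{T_0}$ is convex and $\ip{G^{-1}y}{y}=\max_x(2\ip{x}{y}-\ip{Gx}{x})$.
It is positively homogeneous of degree $1$.
It is also invariant under $(G,y)\mapsto(OGO^{\mathsf T},Oy)$ for each of the three rotations $O$ that preserve $T_0$.
The average of these three pairs is $(\frac12(\tr G)I,0)$, so
\[
\Psi(G,y)\geq\tfrac12(\tr G)\Psi(I,0).
\]

Let $r$ be the circumradius of $T_0$, so $r^2=4/(3\sqrt3)$.
The medians cut $T_0$ into six triangles.
On each of them $h_{T_0}$ is linear, with values $0$, $r^2$, and $r^2/4$ at the vertices, so its mean is $5r^2/12$.
The mean of $|z|^2$ on $T_0$ is $r^2/4$.
Hence $\Psi(I,0)=7r^2/24=7/(18\sqrt3)$.
Since $\frac12\tr G\geq\sqrt{\det G}=|T|$, the lemma follows.
\end{proof}

\begin{lem}\label{lemFacets}
Let $P$ be a polytope in $\R^3$ with $W(P)=1$, and divide its facets by diagonals into triangles $T$.
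Then
\[
M(P)-1\geq\frac{7}{36\sqrt3\,\pi D(P)^4}\sum_T|T|^2.
\]
\end{lem}

\begin{proof}
Let $Q=P-P$.
Its support function on $\Sph$ is $w_P$, so $Q$ contains the unit ball and lies in the concentric ball of radius $D(P)$.
For $z$ in a facet of $Q$, let $t\geq1$ be the distance from the origin to the plane of that facet.
Under radial projection we have $du=t|z|^{-3}dS$, and therefore
\begin{equation}\label{eqnRadial}
4\pi(M(P)-1)=\int_{\partial Q}\frac{t\,(h_Q(z)-|z|)}{|z|^4}\,dS\geq\frac1{D(P)^4}\int_{\partial Q}(h_Q(z)-|z|)\,dS.
\end{equation}
The integrands here are nonnegative.

The face of $Q$ with outer normal $v$ is $F+F'$, where $F$ and $F'$ are the faces of $P$ and of $-P$ with that normal.
Fix a unit vector $e\perp v$.
Let $a$ minimize $\ip{\cdot}{e}$ on $F$, and let $a'$ maximize it on $F'$.
Then $F+a'$ and $a+F'$ lie in $F+F'$, on opposite sides of a line.
It follows that $\partial Q$ contains translates of all the triangles $T$ and all the triangles $-T$, no two of which overlap.

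Write one of these translates as $tv+T'$, with $T'\subset v^\perp$.
For $z=tv+\xi$ with $\xi\in T'$, we have
\[
h_Q(z)\geq t^2+h_{T'}(\xi)
\quad\textrm{and}\quad
|z|\leq t+\frac{|\xi|^2}{2t}\leq t^2+\frac{|\xi|^2}{2}.
\]
Thus $h_Q(z)-|z|\geq h_{T'}(\xi)-\frac12|\xi|^2$.
By Lemma~\ref{lemTriangle}, the last integral in \eqref{eqnRadial} is at least $2\cdot\frac{7}{18\sqrt3}\sum_T|T|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propThird}]
Rescale so that $W(P_n)=1$, and triangulate $\partial P_n$ as in Lemma~\ref{lemFacets}.
Both $D(P_n)$ and $M(P_n)$ tend to $1$.
The largest diameter of a triangle tends to $0$, since $\partial K$ contains no segment.
Surface area on $\partial P_n$ converges weakly to surface area on $\partial K$ \cite[\S4.2]{SchneiderBook}, so the triangles contained in $U_j$ have total area at least $S(K)\sigma_K(U_j)-o(1)$.
They are faces of a simple planar graph with vertices in $V_n\cap U_j$, so by Euler's formula their number is at most $2\#(V_n\cap U_j)=2n(\mu(U_j)+o(1))$.
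By the Cauchy--Schwarz inequality,
\[
\liminf n\sum_{T\subset U_j}|T|^2\geq\frac{S(K)^2\sigma_K(U_j)^2}{2\mu(U_j)}.
\]
We sum over $j$ and apply Lemma~\ref{lemFacets}.
Since $\delta_3(P_n)=(M(P_n)-1)/M(P_n)$ and $\Lambda_3(s)=7s^2/(72\sqrt3\,\pi)$, we obtain \eqref{eqnLowerC}.
\end{proof}

\subsection{Arbitrary dimension}\label{subsecAny}

It remains to prove that $\liminf n^\gamma\Delta_3(n)>0$ for every $d$.
Since $\Delta_3(n)\to0$, the argument in the proof of Theorem~\ref{thmMain} shows that optimal polytopes, suitably translated and scaled, accumulate only in $\cW$.
For large $n$, an optimal polytope $P$ with $W(P)=1$ therefore has $D(P)\leq5/4$ and $S(P)\geq\beta_d/2$.
For each vertex $p$ of $P$, let $p^*$ be a vertex farthest from $p$, and let $d_p=|p-p^*|$.
The farthest point of $P$ from any boundary point is at distance at least $W(P)=1$, so we may define $r_p=(d_p^2-1)^{1/2}\in[0,3/4]$.

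We claim that the closed balls with centers $p$ and radii $r_p$ cover $\partial P$.
Given $x\in\partial P$, let $y$ be a vertex farthest from $x$, and let $p$ be a vertex that maximizes $\ip{\cdot}{x-y}$.
Then $\ip{p-x}{x-y}\geq0$, and so
\[
d_p^2\geq|p-y|^2\geq|p-x|^2+|x-y|^2\geq|p-x|^2+1,
\]
as claimed.
By Vitali's covering lemma, there is a set $V'$ of vertices whose balls are disjoint and cover $\partial P$ after their radii are tripled.
Since surface area is monotone on convex bodies,
\begin{equation}\label{eqnVitali}
S(P)\leq\omega\sum_{p\in V'}(3r_p)^m.
\end{equation}

Let $u_p=(p-p^*)/d_p$, which is at distance $d_p-1\leq r_p/2$ from $p-p^*$.
For distinct $p$ and $o$ in $V'$, adding the inequalities $|p-p^*|^2\geq|p-o^*|^2$ and $|o-o^*|^2\geq|o-p^*|^2$ gives $\ip{p-o}{p^*-o^*}\leq0$.
Hence
\[
|(p-p^*)-(o-o^*)|\geq|p-o|>r_p+r_o,
\]
and so $|u_p-u_o|>(r_p+r_o)/2$.
The caps $\{u\in\Sph:|u-u_p|\leq r_p/2\}$ for $p\in V'$ are therefore disjoint.
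On such a cap,
\[
w_P(u)\geq d_p\ip{u_p}{u}\geq d_p\Bigl(1-\frac{r_p^2}{8}\Bigr)\geq1+\Bigl(\frac49-\frac5{32}\Bigr)r_p^2\geq1+\frac{r_p^2}{4},
\]
and $w_P\geq1$ everywhere.
For some $\kappa>0$ that depends only on $d$, we conclude from \eqref{eqnHolder} that
\[
M(P)-1\geq\kappa\sum_{p\in V'}r_p^{m+2}\geq\kappa\Bigl(\sum_{p\in V'}r_p^m\Bigr)^{1+\gamma}n^{-\gamma}.
\]
By \eqref{eqnVitali}, the last sum is at least $\beta_d/(2\cdot3^m\omega)$.
As $\delta_3(P)\geq\frac45(M(P)-1)$, Theorem~\ref{thmThird} is proved.
\qed

\section{Proofs of Theorems~\ref{thmShape} and~\ref{thmNoCommon}}\label{secShape}

\subsection{Proof of Theorem~\ref{thmShape}}

By Theorems~\ref{thmMain} and~\ref{thmThird}, the hypothesis says that $n^\gamma\delta_i(P_n)\to\Lambda_i(\beta_d)$.
Suppose that $P_n\to K$ along a subsequence.
As in the proof of Theorem~\ref{thmMain}, we have $K\in\cW$.
Then \eqref{eqnLowerSimple} gives $\Lambda_i(S(K))\leq\Lambda_i(\beta_d)$, and so $S(K)=\beta_d$.

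Let $\mu$ be any weak limit point of the measures $\mu_n$ along this subsequence.
We must show that $\mu=\sigma_K$.
Let $U$ be an open box whose faces lie in hyperplanes that are null for both measures, and let $U'$ be the complement of its closure.
Those of $U$ and $U'$ that have positive $\sigma_K$-measure form an admissible family $(U_j)$, with
\[
\sum_j\mu(U_j)\leq1=\sum_j\sigma_K(U_j).
\]
If $i=2$, then \eqref{eqnLowerB} gives $\mu(U_j)\geq\sigma_K(U_j)$ for each $j$, so equality holds for each $j$.
If $i=1$ or $i=3$, then \eqref{eqnLowerA} or \eqref{eqnLowerC} gives
\[
\sum_j\sigma_K(U_j)^{1+\gamma}\mu(U_j)^{-\gamma}\leq1,
\]
and the case of equality in \eqref{eqnHolder} again forces $\mu(U_j)=\sigma_K(U_j)$ for each $j$.
In either case the sets $U_j$ carry all the mass of $\mu$, and so $\mu(U)=\sigma_K(U)$.
Only countably many hyperplanes orthogonal to each coordinate axis have been excluded, so these boxes determine the measures, and $\mu=\sigma_K$.

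For the converse, apply Proposition~\ref{propUpper} to $K$, and rescale the resulting polytopes to have diameter $1$.
\qed

\subsection{Proof of Theorem~\ref{thmNoCommon}}

Every polytope satisfies $1-\delta_2=(1-\delta_1)(1-\delta_3)$, and hence $\delta_2\leq\delta_1+\delta_3$.
If some polytope in $\cP_n$ is optimal in both Problems~\ref{probA} and~\ref{probC}, it follows that
\begin{equation}\label{eqnSub}
\Delta_2(n)\leq\Delta_1(n)+\Delta_3(n).
\end{equation}
On the other hand, the ball of diameter $1$ shows that $\beta_d\leq2^{1-d}\omega$, so by Theorems~\ref{thmMain} and~\ref{thmThird},
\[
\limsup\frac{\Delta_1(n)+\Delta_3(n)}{\Delta_2(n)}\leq\frac{\Lambda_1(\beta_d)+\Lambda_3(\beta_d)}{\Lambda_2(\beta_d)}=\frac{2\beta_d}{\omega}\leq2^{2-d}.
\]
For $d\geq3$, the inequality \eqref{eqnSub} therefore fails for all large $n$.
\qed

In the plane $2\beta_2/\omega=1$, which is what allows Reinhardt polygons to solve all three problems.

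\section{Estimating the constants}\label{secConstants}

The Meissner bodies of width $1$ have surface area
\[
\pi\Bigl(2-\frac{\sqrt3}{2}\arccos\frac13\Bigr)=2.93411\ldots
\]
(see \cite{MMO}), and this is an upper bound for $\beta_3$.
In the other direction, Jiang \cite{Jiang} obtained the lower bound $0.41275$ for the volume of a body of constant width $1$ in $\R^3$, so $\beta_3>2.919$ by Blaschke's identity.
Table~\ref{tableConstants} lists the corresponding values of $\Lambda_i$.
The limit of $n\Delta_i(n)$ lies between the values represented by the first two rows.
The last row gives the best constants that can be reached by polytopes converging to a ball.

\begin{table}[ht]
\caption{The constants in $\R^3$, truncated.}\label{tableConstants}
\begin{tabular}{lcccc}
 & $s$ & $\Lambda_1(s)$ & $\Lambda_2(s)$ & $\Lambda_3(s)$\\\hline
Lower bound & $2.9190$ & $0.1087$ & $0.5617$ & $0.1522$\\
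Meissner bodies & $2.9341$ & $0.1098$ & $0.5646$ & $0.1538$\\
Ball & $3.1415$ & $0.1259$ & $0.6045$ & $0.1763$
\end{tabular}
\end{table}

Theorem~\ref{thmMain} also gives a discrete form of the conjecture of Bonnesen and Fenchel.
Let $W_n$ be the largest width of a set of $n$ points of diameter $1$ in $\R^3$.
Then the Meissner bodies have least volume among bodies of constant width $1$ if and only if
\[
\lim_{n\to\infty}n(1-W_n)=\frac{2\pi}{3\sqrt3}-\frac\pi6\arccos\frac13.
\]

The advantage over the ball grows quickly with the dimension.
Arman, Bondarenko, Nazarov, Prymak, and Radchenko \cite{ABNPR} constructed, for all large $d$, a body in $\cW$ whose volume is less than $0.9^d$ times that of the ball of diameter $1$.
Every body in $\cW$ has inradius greater than $1/4$ (see \cite{MMO}), so its area is at most $4d$ times its volume.
Thus $\beta_d$ is less than $2(0.9)^d$ times the area of this ball.
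By Propositions~\ref{propLower} and~\ref{propUpper}, the number of vertices needed to reach a given small value of $\delta_2$, by polytopes converging to $K$, is asymptotically proportional to $S(K)$.
For large $d$, the optimal polytopes therefore need fewer vertices than polytopes converging to a ball, by a factor that is exponential in $d$.

\end{document}
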